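\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact Series Solution for Regular Polygons in AdS$_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal surfaces in AdS$_d$ with a null polygonal boundary are governed by generalized Toda equations, which are non-abelian for $d\ge5$. The existing exact results for their area rely on the special structure of $d\le5$. We solve the problem for every regular null $N$-gon with spacelike diagonals, in every dimension and signature. The conformal factor is given by one scalar Fredholm determinant, whose long distance series converges on the whole worldsheet. The finite piece of the area is a quadratic function of the logarithms of the roots of a polynomial, whose coefficients are the inner products of the vertices. In Lorentzian AdS$_d$ we prove, under one explicit nondegeneracy condition, that the solution is a smooth embedded spacelike surface. The known areas of regular polygons in AdS$_3$, AdS$_4$ and AdS$_5$ follow as special cases.
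\end{abstract}

\section{Introduction}

At strong coupling, gluon amplitudes of ${\cal N}=4$ Super Yang-Mills theory are computed by the area of a minimal surface in AdS that ends on a null polygon \cite{AM1}. The Pohlmeyer reduction \cite{Pohl} turns the string equations into the sinh-Gordon equation for AdS$_3$, the $B_2$ Toda system for AdS$_4$, and a non-abelian system in higher dimensions. Regular polygons in AdS$_3$ correspond to the radial sinh-Gordon solution of \cite{MTW,Zam}, and their area was found in \cite{AM2}. Jevicki and Jin \cite{JJ} pointed out the lack of a similar exact form for general $d$. They proposed a long distance series, matched to the singularity at the origin, and carried it to third order for AdS$_4$.

Much has been learned since. In AdS$_5$ the area for a general polygon is the free energy of a Y-system \cite{AGM,AMSV}, which was solved in closed form for a one parameter family of regular polygons. Expansions around the regular polygons of AdS$_4$ were obtained in \cite{HIS}. For the abelian Toda equations, determinant solutions and connection formulas are given in \cite{TW,GIL}, and an operator solution of the matrix Toda equations is given in \cite{Widom}. In the signature with exactly two positive directions, the surface exists and is unique in any dimension \cite{LTW}, and its conformal structure is understood \cite{TamW,Mor}.

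Two questions are left open by these works. First, Heslop and Khoze \cite{HK} observed that there are further regular polygons in AdS$_5$, and that higher dimensions allow larger families, with two parameters at eight points and three at ten. The Y-system uses the four dimensional spinor of $SO(6)$, and we know of no computation of the area for $d>5$. Second, we know of no existence theorem for these surfaces in the Lorentzian signature beyond AdS$_3$. The possibility of branch points there was raised in \cite{Dorn}.

In this paper we answer both questions for regular polygons. We do not integrate the Toda system. We regard the string equation as a linear radial Schr\"odinger equation with an unknown potential, and reconstruct the potential from a spectral density that is read off from the polygon. The reconstruction is the classical Gelfand-Levitan-Marchenko method, in its version for complex angular momentum at fixed energy \cite{Newton,CS}. The new steps are the choice of the density and a residue argument showing that this choice solves all the nonlinear constraints. The area then follows from a Szeg\H{o} type limit, as do the short distance exponents in \cite{TW}.

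Section two sets up the problem and states the result. In section three we construct the surface, and in section four we evaluate its area. Section five compares with the known cases and gives new ones. The appendices contain an estimate used in section three and the proof that the surface is spacelike and embedded.

\section{Pohlmeyer reduction and regular polygons in AdS}

We take AdS$_d$ to be the quadric $Y\cdot Y=-1$ in $\mathbb R^{d+1}$, with an inner product of any signature. The \emph{Lorentzian} case has exactly two negative directions. The \emph{pseudo-hyperbolic} case has exactly two positive ones; for $d=4$ it is the $(2,2)$ continuation used in \cite{AGM,JJ}. The string equations and Virasoro conditions are
\begin{equation}
\partial\bar\partial Y=VY,\qquad V=\partial Y\cdot\bar\partial Y,\qquad \partial Y\cdot\partial Y=0 .
\label{eom}
\end{equation}
They imply that $\partial^2Y\cdot\partial^2Y$ is holomorphic. In a coordinate $w$ where it has unit modulus, $V=e^{\hat\alpha}$ defines the field $\hat\alpha$ of the reduced Toda system. We write
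\begin{equation}
2w=x_1+ix_2=\rho e^{i\theta},\qquad s=\ln\rho,\qquad \theta\sim\theta+\tfrac{\pi N}{2},\qquad z=(2w)^{4/N}.
\end{equation}
The worldsheet is the $z$ plane, which consists of $N$ quadrants of the $w$ plane. Here $\partial=\partial_w$, so that $\partial\bar\partial$ is the flat Laplacian and the induced metric is $\frac12V(dx_1^2+dx_2^2)$. For radial $V$ the finite piece of the area is
\begin{equation}
A=\frac{\pi N}{4}\int_0^\infty (V-1)\,\rho\,d\rho ,
\label{Adef}
\end{equation}
in the normalization of \cite{JJ}, where $N=2n$.

\subsection{The boundary polygon}

A regular null polygon is a sequence of real vectors $X_j$, $j\in\mathbb Z_N$, $N\ge4$, with
\begin{equation}
-X_j\cdot X_k=G_{j-k},\qquad G_0=G_1=0,\qquad G_2=1 .
\end{equation}
Its edges are the positive combinations of $X_j$ and $X_{j+1}$. The last condition fixes the overall scale, and the cross ratios are $u_j=G_{j-1}G_{j+1}/G_j^2$. Since $G_j=G_{N-j}$, there are $\lfloor N/2\rfloor-2$ parameters. We collect them in the palindromic polynomial
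\begin{equation}
P(x)=\sum_{j=2}^{N-2}G_j\,x^{j-2}.
\end{equation}
We call the polygon \emph{admissible} if $P(x)>0$ for $x>0$. This certainly holds if all diagonals are spacelike, that is, $G_j>0$ for $2\le j\le N-2$.

With $\omega=e^{2\pi i/N}$, define $\hat X_\ell=\sum_j\omega^{-j\ell}X_j$ and $\hat G_\ell=\sum_j\omega^{j\ell}G_j$. Then
\begin{equation}
\hat X_\ell\cdot\hat X_{\ell'}=-N\hat G_\ell\,\delta_{\ell+\ell'\equiv0\ ({\rm mod}\ N)},\qquad \hat G_0=P(1)>0 .
\label{gram}
\end{equation}
The polygon enters the radial problem through the functions
\begin{equation}
S(\mu)=\frac{1-x^N}{(1-x^4)P(x)},\qquad
\gamma(\mu)=\frac1{S(\mu)\sin\pi\mu}=\frac{-2i\,x^2P(x)}{1-x^N},\qquad x=e^{i\pi\mu/2}.
\end{equation}
The function $S$ is even. By admissibility it is positive on the imaginary axis. We can therefore fix $0<c<1$ such that $S$ is holomorphic and nonzero for $|\Re\mu|\le c$, where it obeys $S-1=O(e^{-\pi|\Im\mu|/2})$. The function $\gamma$ is odd and has period 4. Its only possible poles are simple ones at
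\begin{equation}
\mu_\ell=\frac{4\ell}{N},\quad \ell\in\mathbb Z,\qquad \Res_{\mu_\ell}\gamma=\frac{4\hat G_\ell}{\pi N}.
\label{res}
\end{equation}
For the square, $S=1$.

\subsection{The solution}

The Bessel functions $K_{i\xi}(e^s)$, $\xi>0$, diagonalize $H_0=-\partial_s^2+e^{2s}$ on $L^2(\mathbb R)$ with spectral measure $dm_0=\frac2{\pi^2}\,\xi\sinh\pi\xi\,d\xi$. This is the Kontorovich-Lebedev transform \cite{DLMF}. Put $dm=(S(i\xi)-1)\,dm_0$ and
\begin{equation}
F(t,t')=\int_0^\infty dm(\xi)\,K_{i\xi}(e^t)K_{i\xi}(e^{t'}),\qquad Z=\det(1+F_s),
\end{equation}
where $F_s$ is the restriction of $F$ to $L^2(s,\infty)$. The determinant is the sum of the long distance series
\begin{equation}
Z=1+\sum_{n\ge1}\frac1{n!}\int_{\ln\rho}^\infty dt_1\cdots\int_{\ln\rho}^\infty dt_n\,\det\big[F(t_i,t_j)\big]_{i,j=1}^n .
\label{series}
\end{equation}
We will prove the following for every admissible polygon.

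\begin{enumerate}
\item[(i)] The series (\ref{series}) converges to a positive number for all $\rho>0$. With the functions $R_\mu$ defined in (\ref{Rdef}) below,
\begin{equation}
Y=\frac2N\sum_{\ell\in\mathbb Z}R_{|\mu_\ell|}(\rho)\,e^{i\mu_\ell\theta}\,\hat X_\ell
\label{Y}
\end{equation}
is real analytic on the whole $z$ plane. It satisfies $Y\cdot Y=-1$, the equations (\ref{eom}), and
\begin{equation}
V=1-2\,\partial\bar\partial\ln Z,\qquad \partial^2Y\cdot\partial^2Y=-1 .
\end{equation}

\item[(ii)] The surface ends on the given polygon.

\item[(iii)] Write $P(x)=\prod_{a=1}^{N-4}(1+xe^{i\theta_a})$ with complex $\theta_a$, $|\Re\theta_a|<\pi$. Then
\begin{equation}
\boxed{\;A=\frac N\pi\int_0^1\frac{dx}{x}\,\ln\frac{(1-x^4)P(x)}{1-x^N}
=\frac{\pi(N-4)(2N-1)}{24}-\frac N{4\pi}\sum_{a=1}^{N-4}\theta_a^2\;}
\label{main}
\end{equation}

\item[(iv)] The map $Y$ is a spacelike embedding in the Lorentzian case if $\hat G_1\ne0$, and in the pseudo-hyperbolic case if all diagonals are spacelike.
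\end{enumerate}

Outside the cases in (iv) we do not claim that $V>0$, and (\ref{main}) is to be read as the finite part of the classical action.

\section{Series solution of the AdS$_d$ system}

In what follows a prime denotes $\partial_s$, and $C$ denotes constants that may change from line to line. Fix $\delta$ with $\pi/4<\delta<\pi/3$. Shifting the contour in $K_\mu(\rho)=\frac12\int e^{-\rho\cosh t+\mu t}dt$ by $\pm i\delta$ gives
\begin{equation}
|K_\mu(\rho)|\le e^{-\delta|\Im\mu|}K_{\Re\mu}(\rho\cos\delta).
\label{Kb}
\end{equation}
We write $M(s)$ for any locally bounded function that grows at most like a power of $|s|$ as $s\to-\infty$ and is $O(\rho^Ce^{-\rho\cos\delta})$ as $\rho\to\infty$. Thus $|K_{i\xi}|+|K'_{i\xi}|\le M(s)e^{-\delta\xi}$.

\subsection{The radial equation}

We have $|dm|\le C\xi e^{\pi\xi/2}d\xi$ and $2\delta>\pi/2$. Hence $F_s$ is a trace norm convergent integral of rank one operators, and the Fredholm series (\ref{series}) converges. The operator $1+F$ acts as multiplication by $S(i\xi)$ in the spectral representation of $H_0$. Therefore
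\begin{equation}
0<\inf_\xi S(i\xi)\le 1+F_s\le\sup_\xi S(i\xi)\qquad\text{for all }s.
\label{pos}
\end{equation}
In particular $Z>0$. If $\sup S<2$, the series $\ln Z=\sum_{n\ge1}(-1)^{n+1}\tr F_s^n/n$ also converges for all $\rho$.

By (\ref{pos}) the Marchenko equation
\begin{equation}
Q(s,t)+F(s,t)+\int_s^\infty Q(s,t')F(t',t)\,dt'=0
\label{mar}
\end{equation}
has a unique solution, and $Q(s,s)=(\ln Z)'$. Define
\begin{equation}
\varphi_\mu=K_\mu(e^s)+\int_s^\infty Q(s,t)K_\mu(e^t)\,dt ,
\label{phi}
\end{equation}
which is even and entire in $\mu$. The inverse of $1+F_s$ is bounded uniformly in $s$. Applying it to (\ref{mar}) and to the $s$ derivative of (\ref{mar}), we find
\begin{equation}
|\varphi_{i\xi}|+|\varphi'_{i\xi}|\le M(s)e^{-\delta\xi}.
\label{phib}
\end{equation}
At fixed $s$ the same exponential decay holds throughout $|\Re\mu|\le c$, by (\ref{Kb}).

Abbreviate $k=K_{i\xi}$, $\varphi=\varphi_{i\xi}$ and $\langle f,g\rangle=\int fg\,dm$. Equation (\ref{mar}) says that $Q(s,t)=-\langle\varphi(s),k(t)\rangle$. For a solution $u$ of the free equation $u''=(\rho^2+\mu^2)u$, with $\Re\mu>0$, set
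\begin{equation}
\Omega=\frac{ku'-k'u}{\xi^2+\mu^2},\qquad T_\mu u=u+\langle\varphi,\Omega\rangle\equiv(1-p_\mu)u+q_\mu u' .
\label{T}
\end{equation}
Note that $\Omega'=ku$. For $u=K_\mu$ we have $\Omega=-\int_s^\infty kK_\mu$, which makes sense for all $\mu$, and (\ref{phi}) becomes $\varphi_\mu=T_\mu K_\mu$. The functions that appear in (\ref{Y}) are
\begin{equation}
R_\mu=T_\mu I_\mu .
\label{Rdef}
\end{equation}

Let $U=\rho^2+2\langle\varphi,k\rangle'=\rho^2-2(\ln Z)''$. Differentiating (\ref{T}) twice gives
\begin{equation}
(\partial_s^2-U-\mu^2)\,T_\mu u=\langle e,\Omega\rangle,\qquad e(\xi)\equiv(\partial_s^2-U+\xi^2)\varphi_{i\xi}.
\end{equation}
Take $u=K_{i\eta}$ with $\eta$ real. Then $e(\eta)=-\int_s^\infty K_{i\eta}(e^t)g(t)\,dt$ with $g(t)=\langle e,k(t)\rangle$. It follows that $(1+F_s)g=0$, so $g=0$ and $e=0$. Hence both $\varphi_\mu$ and $R_\mu$ solve
\begin{equation}
R''=(U+\mu^2)R .
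\label{rad}
\end{equation}
The series (\ref{Y}) is real, and it converges with its derivatives faster than geometrically by (\ref{asy}). So $\partial\bar\partial Y=VY$ with $V=U/\rho^2=1-2\partial\bar\partial\ln Z$.

We also need $R_\mu$ for $\Re\mu\le0$. Put $h(\nu)=(S(\nu)-1)\sin\pi\nu$. Setting $\nu=i\xi$ in (\ref{T}), using evenness in $\xi$, and moving the contour to the left, we get
\begin{equation}
T_\mu u=u+\frac1{i\pi^2}\int_{\Re\nu=-c}\frac{h(\nu)\,\varphi_\nu\,(K_\nu u'-K'_\nu u)}{\nu-\mu}\,d\nu .
\label{cauchy}
\end{equation}
This continues $T_\mu$ to $\Re\mu>-c$. After $\nu\to-\nu$, the operator $T_{-\mu}$ is given by the same integral along $\Re\nu=+c$. For $|\Re\mu|<c$ the difference is a residue,
\begin{equation}
(T_{-\mu}-T_\mu)u=\frac2\pi\,h(\mu)\,\varphi_\mu\,(K_\mu u'-K'_\mu u).
\end{equation}
Now use $K_\mu I'_\mu-K'_\mu I_\mu=1$, $I_{-\mu}=I_\mu+\frac2\pi\sin\pi\mu\,K_\mu$ and $h+\sin\pi\mu=1/\gamma$. The result is
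\begin{equation}
R_{-\mu}=R_\mu+\frac{2}{\pi}\,\frac{\varphi_\mu}{\gamma(\mu)} .
\label{refl}
\end{equation}
This relation continues $R_\mu$ to the whole $\mu$ plane. It shows that $\gamma R_\mu$ has no poles other than those of $\gamma$, and that $R_{-\mu}=R_\mu$ at each of them.

\subsection{The nonlinear constraints}

Let $D=\partial_s-i\partial_\theta=2w\partial$. For $n=0,1,2$ and integer $k\ge0$, consider
\begin{equation}
J_{n,k}(\mu)=\gamma(\mu)\,\big[(\partial_s+\mu)^nR_\mu\big]\,\big[(\partial_s+4k-\mu)^nR_{4k-\mu}\big].
\end{equation}
At least one of $\mu$ and $4k-\mu$ has nonnegative real part, and $\gamma(4k-\mu)=-\gamma(\mu)$. By (\ref{refl}), the only poles of $J_{n,k}$ are therefore those of $\gamma$, and in the residues we may replace $R_{\mu_\ell}$ by $R_{|\mu_\ell|}$.

By (\ref{gram}), the product $D^nY\cdot D^nY$ contains only the modes $e^{4ik\theta}$, $k\in\mathbb Z$. For $k\ge0$, equations (\ref{gram}) and (\ref{res}) give
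\begin{equation}
\text{coefficient of }e^{4ik\theta}\text{ in }D^nY\cdot D^nY=-\pi\sum_\ell\Res_{\mu_\ell}J_{n,k}.
\label{coef}
\end{equation}
The sum is a contour integral at infinity, where the potential is negligible. In appendix A we show that $J_{n,k}=O(|\mu|^{2n-1-4k})$ on a sequence of large contours, and that
\begin{equation}
\sum_\ell\Res_{\mu_\ell}J_{n,k}=
\begin{cases}0,&2k>n,\\ \rho^{4k}/\pi,&2k=n.\end{cases}
\label{sumrule}
\end{equation}

For $n=0$ the modes $k\ge1$ vanish, and so do the modes $k\le-1$ because $Y$ is real. The mode $k=0$ gives $Y\cdot Y=-1$. Applying $\partial\bar\partial$ to this equation gives $V=\partial Y\cdot\bar\partial Y$. The cases $n=1,2$ will be used once we know that $Y$ is regular at the origin.

\subsection{Expansion at $\rho=0$}

Near $\xi=0$ we have $dm=O(\xi^2)d\xi$. From (\ref{phib}) and (\ref{T}) it follows that, for real $\mu\ge0$,
\begin{equation}
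|p_\mu|+|q_\mu|+|p'_\mu|+|q'_\mu|\le\frac{M(s)^2}{1+\mu^2}.
\label{pq}
\end{equation}
For $s\le-1$ this implies
\begin{equation}
|R_\mu|+|R'_\mu|\le C|s|^C\,\frac{(1+\mu)\,\rho^\mu}{\Gamma(1+\mu)} .
\end{equation}
Since $\rho^{\mu_1}=|z|$, the terms $\ell\neq0$ in (\ref{Y}) add up to $O(|z||s|^C)$, and so do their $s$ and $\theta$ derivatives. The remaining term is controlled by the angular average of $Y\cdot Y=-1$, which reads
\begin{equation}
\hat G_0R_0^2=\frac N4-\sum_{\ell\ne0}\hat G_\ell R_{|\mu_\ell|}^2 .
\label{R0}
\end{equation}
Thus $R_0$ has a finite nonzero limit, and $R_0'=O(|z|^2|s|^C)$.

We conclude that $Y$ is continuous at $z=0$, and that its gradient in $z$ grows at most like a power of $|\ln|z||$. The equation $\partial_z\partial_{\bar z}Y=(\partial_zY\cdot\partial_{\bar z}Y)Y$ then holds across the origin in the sense of distributions, with right side locally in every $L^p$, $p<\infty$. By elliptic regularity $Y$ is of class $C^{1,1/2}$, then smooth, and then real analytic. No matching condition has to be imposed.

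We can now finish the proof of (i). The function $DY\cdot DY\propto z^2\,\partial_zY\cdot\partial_zY$ is entire and vanishes at $z=0$. It therefore contains only the modes $k\ge1$, and these vanish by (\ref{sumrule}). This is the Virasoro condition. It implies that $D^2Y\cdot D^2Y\propto z^4\,\partial_z^2Y\cdot\partial_z^2Y$ is also entire and vanishes at $z=0$. By (\ref{sumrule}) only its mode $k=1$ survives, so
\begin{equation}
(2w)^4\,\partial^2Y\cdot\partial^2Y=D^2Y\cdot D^2Y=-\rho^4e^{4i\theta}=-(2w)^4 .
\end{equation}

\subsection{Expansion at $\rho=\infty$}

Rewrite (\ref{Y}) as
\begin{equation}
Y=\frac12\sum_jX_j\,f\Big(\rho,\theta-\frac{\pi j}2\Big),\qquad f=\frac4N\sum_\ell R_{|\mu_\ell|}\,e^{i\mu_\ell\theta}.
\end{equation}
For $\mu\ge0$, both $I_\mu$ and $I'_\mu$ are bounded by $(1+2\rho)e^\rho$. By (\ref{pq}), replacing $R_\mu$ by $I_\mu$ changes $f$ by $O(\rho^Ce^{(1-2\cos\delta)\rho})$. This tends to zero because $\delta<\pi/3$. Next we use Schl\"afli's integral \cite{DLMF},
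\begin{equation}
I_\mu=\frac1{2\pi}\int_{-\pi}^\pi e^{\rho\cos t-i\mu t}dt-\frac{\sin\pi\mu}\pi\int_0^\infty e^{-\rho\cosh t-\mu t}dt .
\end{equation}
The first term sums to the periodic function that equals $e^{\rho\cos\theta}$ for $|\theta|<\pi$ and zero on the rest of the circle. In the second term the sum over $\ell$ is geometric. It produces kernels $\sin\eta/(\cosh\frac{4t}N-\cos\eta)$ with $\eta=\frac4N(\pi\pm\theta)$, whose absolute values have $t$ integrals bounded uniformly in $\eta$. So the second term contributes $O(e^{-\rho})$.

In the quadrant $\pi j/2\le\theta\le\pi(j+1)/2$, with Cartesian coordinates $x_1,x_2\ge0$ along its two sides, we obtain uniformly
\begin{equation}
Y=\tfrac12\big(X_j\,e^{x_1}+X_{j+1}\,e^{x_2}\big)+O(1).
\label{bdy}
\end{equation}
The limiting directions of $Y$ in this quadrant are exactly the points of the edge from $X_j$ to $X_{j+1}$. This proves (ii).

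\section{The area}

We have $U-\rho^2=O(M^2)$ at large $\rho$. At the origin $U=O(|z|^2)$, because $Y$ is smooth. Hence (\ref{Adef}) converges, and
\begin{equation}
A=-\frac{\pi N}2\int_{-\infty}^\infty(\ln Z)''ds=\frac{\pi N}2\lim_{s\to-\infty}(\ln Z)'=\frac{\pi N}2\lim_{s\to-\infty}\frac{\ln Z}{s}.
\label{AZ}
\end{equation}
Only the leading behavior of $\ln Z$ is needed.

Let $g$ be either $S-1$ or $\ln S$, and let $F_g$ be the operator that multiplies by $g(i\xi)$ in the spectral representation of $H_0$. Expressing one factor $K_{i\xi}$ through $I_{\pm i\xi}$ and shifting the contour, we get
\begin{equation}
F_g(t,t')=\frac1{i\pi}\int_{\Re\mu=c}\mu\,g(\mu)\,I_\mu(e^t)K_\mu(e^{t'})\,d\mu .
\label{Fg}
\end{equation}
On this contour, for $t\le0$ and any $t'$,
\begin{equation}
|I_\mu(e^t)|\le Ce^{ct+\pi|\Im\mu|/2},\qquad |K_\mu(e^{t'})|\le Ce^{-ct'-\delta|\Im\mu|}.
\end{equation}
This has two consequences. First, $|F(t,t')|\le Ce^{-c(t'-t)}$ for $t\le0$. If $\Pi$ is the projection onto $L^2(s,\infty)$, the Hilbert-Schmidt norm of $(1-\Pi)F\Pi$ is therefore bounded as $s\to-\infty$. Second, $I_\mu K_\mu\to1/2\mu$ as $\rho\to0$, so dominated convergence gives
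\begin{equation}
\lim_{t\to-\infty}F_{\ln S}(t,t)=\frac1\pi\int_0^\infty\ln S(i\xi)\,d\xi .
\label{diag}
\end{equation}

We compare $\ln Z$ with the trace of $\Pi F_{\ln S}\Pi=\Pi\ln(1+F)\Pi$ by the argument of Laptev and Safarov \cite{LS}. Let $e_i$ be an orthonormal eigenbasis of $F_s$, with eigenvalues $\lambda_i$. In the state $e_i$, the spectral measure of $F$ has mean $\lambda_i$ and variance $\|(1-\Pi)Fe_i\|^2$. Its support stays away from $-1$. Taylor's theorem then gives
\begin{equation}
\big|(e_i,\ln(1+F)e_i)-\ln(1+\lambda_i)\big|\le C\,\|(1-\Pi)Fe_i\|^2 .
\end{equation}
Summing over $i$, we find $\ln Z=\int_s^\infty F_{\ln S}(t,t)\,dt+O(1)$. Together with (\ref{AZ}) and (\ref{diag}) this yields
\begin{equation}
A=-\frac N2\int_0^\infty\ln S(i\xi)\,d\xi .
\label{AS}
\end{equation}

The substitution $x=e^{-\pi\xi/2}$ gives the first form of (\ref{main}). Since $P$ is palindromic, the set of $\theta_a$ is symmetric under $\theta\to-\theta$. The second form then follows from
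\begin{equation}
\int_0^1\frac{dx}x\ln(1+2x\cos\theta+x^2)=\frac{\pi^2}6-\frac{\theta^2}2,\qquad
\int_0^1\frac{dx}x\ln(1-x^N)=-\frac{\pi^2}{6N},
\label{dilog}
\end{equation}
where $|\Re\theta|<\pi$. This proves (iii). The integral form also shows that $A$ is an increasing and concave function of the $G_j$.

The divergent piece can be evaluated as well. Choose a vector $X_*$ with $r_j=-X_*\cdot X_j>0$ for all $j$, and cut off the surface at $-X_*\cdot Y\le1/\epsilon$. For null $X_*$ this is the usual cutoff on the Poincar\'e radial coordinate. By (\ref{bdy}), the region kept in the $j$th quadrant is
\begin{equation}
e^{x_1-L_j}+e^{x_2-L_{j+1}}\le1+O(\epsilon),\qquad L_j=\ln\frac2{\epsilon\,r_j}.
\end{equation}
Its flat area is $L_jL_{j+1}-\pi^2/6+o(1)$. The complete regularized area is therefore
\begin{equation}
A_\epsilon=\frac12\sum_jL_jL_{j+1}-\frac{\pi^2N}{12}+A+o(1).
\label{full}
\end{equation}
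This holds for all $N$, including multiples of four.

\section{Comparison with known results and new cases}

We use the abbreviations $\chi=2\pi/N$ and $y=x+1/x=2\cosh(\pi\xi/2)$. The function $S$ can be read off from the generating function $\sum_{j\ge0}G_jx^j=x^2/((1-x^4)S)$. By (\ref{AS}) and (\ref{dilog}), a zero of $S$ at $y=2\cos\psi$ contributes $\frac N{2\pi}(\pi-\psi)^2$ to $A$, and a pole there contributes the opposite amount.

\subsection{The AdS$_3$ case}

For even $N=2n$ and $1\le\ell<N/2$, define
\begin{equation}
G^{(\ell)}_j=\frac{\cos^2\frac{\ell\chi}2+(-1)^j\sin^2\frac{\ell\chi}2-\cos j\ell\chi}{1-\cos2\ell\chi},\qquad
S^{(\ell)}=1-\frac{2\cos\ell\chi}{y}.
\label{ads3}
\end{equation}
The regular polygon of AdS$_3$ has $\ell=1$. Its area is
\begin{equation}
A=\frac N{2\pi}\Big[(\pi-\chi)^2-\frac{\pi^2}4\Big]=\frac{\pi(n-2)(3n-2)}{4n},
\end{equation}
which is the value found in \cite{AM2}.

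\subsection{The AdS$_4$ case}

In the $(2,2)$ signature, the regular polygon has $G_j\propto(1-\cos j\chi)(\cos\chi-\cos j\chi)$, for any $N\ge5$. Then
\begin{equation}
S=\frac{(y-2\cos\chi)(y-2\cos2\chi)}{y(y+2)},\qquad A=\frac{\pi(N-4)(7N-20)}{8N}.
\end{equation}
For the pentagon $A=3\pi/8\approx1.178$. The third order estimate of \cite{JJ} was $0.978$.

The coefficients in \cite{JJ} provide an independent check of (\ref{AS}). Write
\begin{equation}
S=1-\frac{\pi a}{2y}+\frac{\pi^2b^2}{8y(y+2)},
\end{equation}
so that
\begin{equation}
a=\frac4\pi(1+\cos\chi+\cos2\chi),\qquad b^2=\frac{32}{\pi^2}(1+\cos\chi)(1+\cos2\chi).
\end{equation}
Expanding (\ref{AS}) to third order in $a$ and $b$ gives
\begin{equation}
A=\frac{\pi N}8\Big(a+\frac{a^2}4-\frac{\pi-2}8\,b^2+\frac{\pi^2}{96}\,a^3-\frac{\pi(4-\pi)}{32}\,ab^2+\cdots\Big).
\end{equation}
The last three coefficients are $-0.142699$, $0.102808$ and $-0.0842739$. These are the numbers obtained in \cite{JJ} from nested Bessel integrals.

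\subsection{The Lorentzian AdS$_d$ case}

We first list the admissible Lorentzian polygons. Four consecutive vertices span a space of signature $(2,2)$, so the Gram matrix has exactly two negative eigenvalues. By (\ref{gram}), one of them is the mode $\ell=0$. The modes $\pm\ell$ come in pairs, so the other must be $\ell=N/2$, and $N$ is even. All remaining modes have $\hat G_\ell\le0$. The conditions $G_0=G_1=0$ fix $\hat G_0$ and $\hat G_{N/2}$ in terms of these. Hence $G$ is a convex combination of the sequences (\ref{ads3}):
\begin{equation}
G=\sum_{\ell=1}^{N/2-1}\kappa_\ell\,G^{(\ell)},\qquad\kappa_\ell\ge0,\qquad\sum_\ell\kappa_\ell=1 .
\end{equation}
Conversely, every such combination is admissible, because $1/S=\sum\kappa_\ell/S^{(\ell)}$ is positive. With $m$ nonzero weights the polygon is realized in AdS$_{2m+1}$. In particular a regular polygon in Lorentzian AdS$_4$ lies in AdS$_3$, in line with the preference for $b=0$ found in \cite{JJ}.

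The condition $\hat G_1\neq0$ of (iv) is $\kappa_1>0$, and the area is
\begin{equation}
A=\frac N2\int_0^\infty d\xi\,\ln\sum_\ell\frac{\kappa_\ell\,\cosh(\pi\xi/2)}{\cosh(\pi\xi/2)-\cos\ell\chi}.
\end{equation}
The fraction multiplying $\kappa_\ell$ is largest for $\ell=1$. So among all these polygons, in all dimensions, the AdS$_3$ polygon has the largest finite area.

For AdS$_5$ we keep two weights $\kappa_1,\kappa_\ell$ and put $\cos\psi=\kappa_1\cos\ell\chi+\kappa_\ell\cos\chi$. Then
\begin{equation}
A=\frac N{2\pi}\Big[(\pi-\chi)^2+(\pi-\ell\chi)^2-(\pi-\psi)^2-\frac{\pi^2}4\Big].
\end{equation}
For $\ell=2$ and $\pi-\psi=2\phi/N$, this is a constant minus $2\phi^2/\pi N$, in agreement with the Y-system result \cite{AGM,AMSV}. The values $\ell\ge3$ give further families of the kind pointed out in \cite{HK}.

The first polygon that does not fit in AdS$_5$ is the general regular octagon, which spans AdS$_7$. Its two cross ratios are $u_3=G_4/G_3^2$ and $u_4=G_3^2/G_4^2$. Its area is
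\begin{equation}
A=\frac{5\pi}2-\frac4\pi\big(\theta_1^2+\theta_2^2\big),
\end{equation}
where $2\cos\theta_1$ and $2\cos\theta_2$ are the roots of $\lambda^2-G_3\lambda+G_4-2=0$.

\section{Conclusion}

We have constructed the minimal surface for every admissible regular null polygon in AdS$_d$, and found its area in the closed form (\ref{main}), (\ref{full}). The dimension and the signature enter only through the polynomial $P$. The long distance expansion is replaced by a convergent Fredholm series. Its coefficients are fixed by the polygon from the outset, and regularity at the origin follows.

The method relies on rotational symmetry, and says nothing about polygons without cyclic symmetry. In the pseudo-hyperbolic case with spacelike diagonals our surface is complete, since $V\to1$. It is therefore the unique complete maximal surface with the given boundary \cite{LTW}. In the Lorentzian case we have proved existence, but not uniqueness.

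\appendix

\section{The sum over residues}

Here we derive (\ref{sumrule}). Fix $\rho$. We integrate over the squares centered at $\mu=2k$ with half side $\Lambda\in\mathbb Z+\frac1{2N}$, and let $\Lambda\to\infty$. On these contours $\gamma$ and $1/\sin\pi\mu$ are $O(e^{-\pi|\Im\mu|})$.

Let $E(\nu)=(\rho/2)^\nu/\Gamma(1+\nu)$. For large $\nu$ with $\Re\nu\ge0$, Stirling's formula gives
\begin{equation}
|E(\nu)|^2e^{-\pi|\Im\nu|}\le\frac C{|\nu|}\Big(\frac{e\rho}{2|\nu|}\Big)^{2\Re\nu}.
\label{stir}
\end{equation}
We write $\varepsilon$ for any quantity that is bounded for such $\nu$, at distance at least $1/2N$ from the integers, and tends to zero along every ray $|\arg\nu|<\pi/2$. We use the power series of $I_{\pm\nu}$, the identity $E(\nu)E(-\nu)=\sin\pi\nu/\pi\nu$, and (\ref{stir}). They give
\begin{equation}
I_\nu=(1+\varepsilon)E,\quad I'_\nu=(1+\varepsilon)\nu E,\quad K_\nu=\frac{1+\varepsilon}{2\nu E},\quad K'_\nu=-\frac{1+\varepsilon}{2E}.
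\end{equation}

The numerator in (\ref{cauchy}) is odd in $\nu$ and decays exponentially, so its integral vanishes. Hence $p_\mu,q_\mu$ and their $s$ derivatives are $O(\mu^{-2})$, uniformly for $\Re\mu\ge0$. It follows that $R_\nu,R'_\nu,\varphi_\nu,\varphi'_\nu$ obey the same estimates as $I_\nu,I'_\nu,K_\nu,K'_\nu$. Using (\ref{rad}) for the second derivatives, we get for $n\le2$
\begin{equation}
(\partial_s+\nu)^nR_\nu=(1+\varepsilon)(2\nu)^nE(\nu),\qquad
(\partial_s-\nu)^n\varphi_\nu=(1+\varepsilon)\frac{(-2\nu)^n}{2\nu E(\nu)} .
\label{asy}
\end{equation}

Since $J_{n,k}(4k-\mu)=-J_{n,k}(\mu)$, it is enough to consider $\Re\mu\ge2k$. For $2k\le\Re\mu\le4k$ we have
\begin{equation}
|E(\mu)E(4k-\mu)|\le Ce^{\pi|\Im\mu|}|\mu|^{-1-4k},
\end{equation}
and so $J_{n,k}=O(|\mu|^{2n-1-4k})$. For $\Re\mu\ge4k$, put $\nu=\mu-4k$. By (\ref{refl}),
\begin{equation}
J_{n,k}=\big[(\partial_s+\mu)^nR_\mu\big]\,(\partial_s-\nu)^n\Big[\gamma(\mu)R_\nu+\frac2\pi\varphi_\nu\Big].
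\end{equation}
Here $E(\mu)=(1+\varepsilon)(\rho/2\mu)^{4k}E(\nu)$. By (\ref{stir}) the term containing $R_\nu$ is $\varepsilon\,\mu^{2n-1-4k}$. The other term is given by (\ref{asy}), and altogether
\begin{equation}
J_{n,k}=\frac{1+\varepsilon}\pi\,(-4)^n\Big(\frac\rho2\Big)^{4k}\mu^{2n-1-4k}.
\end{equation}

If $2k>n$, the contour integral tends to zero. If $(n,k)=(0,0)$ or $(2,1)$, then $\mu J_{n,k}$ is bounded and tends to $\rho^{4k}/\pi$ in almost every direction. Dominated convergence gives (\ref{sumrule}).

\section{The surface is spacelike and embedded}

Here we prove (iv). The argument adapts Rad\'o's nodal line method for minimal surfaces in flat space \cite{Rado}. All derivatives in this appendix are taken in the smooth coordinate $z$, and $V_z=\partial_zY\cdot\partial_{\bar z}Y$.

\subsection{Nodal domains}

We first show that $R_0>0$. By (\ref{asy}), $R_\mu\varphi_\mu=O(1/\mu)$ on large contours in the right half plane. Apply Cauchy's theorem there to $2\mu R_\mu\varphi_\mu/(\mu^2-\nu^2)$ with $\nu>0$, and use (\ref{refl}) on the imaginary axis. This gives
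\begin{equation}
R_\nu\varphi_\nu=\int_0^\infty\frac{\varphi_{i\xi}^2}{\xi^2+\nu^2}\,S(i\xi)\,dm_0(\xi).
\end{equation}
The right side is positive and increases as $\nu\downarrow0$. So $R_0$ has no zero for $\rho>0$, and it has none at the origin by (\ref{R0}). At infinity $R_0=I_0+o(1)\to+\infty$. Thus $R_0$ is a positive solution of the linear equation obeyed by $Y$.

Call a real vector $v$ \emph{simple} if the numbers $H_j=v\cdot X_j$ are not all zero, the indices with $H_j>0$ are cyclically consecutive, and the same holds for those with $H_j<0$. Either set may be empty. We claim that
\begin{equation}
\text{if $v$ is simple, then $H=v\cdot Y$ and $dH$ never vanish at the same point.}
\label{claim}
\end{equation}

To see this, note that $H/R_0$ satisfies $\nabla\cdot(R_0^2\nabla(H/R_0))=0$, and so obeys the maximum principle. Suppose $H$ were bounded on a component of $\{H>0\}$. Then $H/R_0$ would vanish on the boundary of that component and at infinity, which is impossible.

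By (\ref{bdy}), each component therefore meets one of the sets
\begin{equation}
\{H_je^{x_1}+H_{j+1}e^{x_2}>C\}
\end{equation}
in the corresponding closed quadrant. We take $C$ so large that all these sets lie in $\{H>0\}$. Each of them is empty unless $H_j>0$ or $H_{j+1}>0$. Otherwise it is connected, and contains the far part of each side of the quadrant whose coefficient is positive. As the positive indices are consecutive, all these sets belong to one component.

So $\{H>0\}$ is connected or empty, and likewise $\{H<0\}$. Also $H\not\equiv0$, by (\ref{bdy}). At a point with $H=dH=0$, the lowest Taylor term of $H$ is a harmonic polynomial of degree at least two. At least four sectors of alternating sign then meet at that point. Joining two positive sectors inside $\{H>0\}$ produces a Jordan curve that separates two negative sectors. This contradiction proves (\ref{claim}).

\subsection{The Lorentzian case}

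Assume $\hat G_1\neq0$, for the moment in any signature. For $v$ in the real three dimensional span of $\hat X_0$ and $\hat X_{\pm1}$, the sequence $H_j$ is a constant plus a multiple of $\cos(j\chi+\eta)$. Every nonzero $v$ in this span is simple. By (\ref{claim}), $Y$ and its two first derivatives are everywhere linearly independent, even after projection to this span. In particular $Y$ is an immersion.

If moreover all $H_j\ge0$, then $H$ has no negative component, and so $H>0$ by (\ref{claim}). It follows that
\begin{equation}
z\mapsto\frac{\hat X_1\cdot Y}{\hat X_0\cdot Y}
\end{equation}
is a local diffeomorphism into the interior of the planar regular $N$-gon with vertices $\hat G_1\omega^{-j}/\hat G_0$. It is proper by (\ref{bdy}), and hence a diffeomorphism. So $Y$ is an embedding.

In the Lorentzian case, $Y^\perp$ has only one negative direction. Every two dimensional plane in it contains a spacelike vector. The induced metric is proportional to $V_z\,dz\,d\bar z$, and therefore $V_z>0$.

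\subsection{The pseudo-hyperbolic case}

Now assume exactly two positive directions and spacelike diagonals. We show that every $v$ with $v\cdot v>0$ is simple.

Interior points of three distinct edges are null vectors with pairwise negative products. They span a space with two positive directions, so they cannot all be orthogonal to $v$. In particular the $H_j$ are not all zero. Suppose the positive indices were not consecutive. For small $\epsilon>0$, the positive vector $v+\epsilon\hat X_0$ has the sequence $H_j-\epsilon\hat G_0$, which changes sign at least four times. This vector would be orthogonal to interior points of four edges, which is impossible. The same argument applies to $-v$.

Some mode $1\le\ell\le N/2$ has $\hat G_\ell<0$. A generic real combination of $\hat X_{\pm\ell}$ is then a positive vector whose sequence changes sign $2\ell$ times. Hence $\ell=1$, so $\hat G_1<0$, and $Y$ is an embedding by the previous subsection. At $z=0$ the tangent plane is spanned by the real and imaginary parts of $\hat X_1$, so $V_z(0)>0$.

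Suppose that $V_z\le0$ at some point. The span $W$ of $Y$ and the tangent plane is then negative semidefinite. By (\ref{claim}), $W^\perp$ contains no positive vector. This is possible only if the tangent plane is totally null. Thus $V_z\ge0$ everywhere, and a zero of $V_z$ is a minimum.

At such a zero we have $\partial_z^2Y\cdot\partial_{\bar z}Y=\partial_zV_z=0$. So $\partial_z^2Y$ lies in the complexification of the negative semidefinite space $W^\perp$. Since the point is not the origin,
\begin{equation}
\partial_z\partial_{\bar z}V_z=\partial_z^2Y\cdot\partial_{\bar z}^2Y+V_z^2\le-|\partial_z^2Y\cdot\partial_z^2Y|<0 .
\end{equation}
This cannot happen at a minimum. Therefore $V_z>0$ everywhere, which completes the proof of (iv).

\end{document}
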